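\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem~1}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\surf}{\mathbf{S}}
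\newcommand{\gms}{\mathbf{S}^\lambda}
\newcommand{\Y}{\mathbf{Y}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\Gd}{Gd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\SL}{SL}

\title[Contractibility of $\Stab$ for topological Fukaya categories]{Contractibility of spaces of stability conditions on topological Fukaya categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\D$ be the topological Fukaya category of a graded surface of genus $g$ with $b$ boundary components and $\aleph$ marked points. We prove that $\Stab\D$ is contractible if and only if $\aleph\ge 2g+b-1$, whatever the grading, and that it is connected whenever $\aleph\ge3$. For a gentle algebra of finite global dimension with quiver $Q$, the criterion reads $2|Q_1|<3|Q_0|$.

In genus zero, we show that all non-empty sublevel sets $\{\gldim<x\}$ with $x>1$ are contractible, which strengthens Qiu's theorem on the flow of the global dimension function. We also show that this theorem, as stated, fails in every positive genus.

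\vskip .3cm
{\parindent=0pt\it Key words:} stability conditions, contractibility, topological Fukaya categories, gentle algebras, global dimension function
\end{abstract}
\maketitle

\section{Introduction}
\subsection{The contractibility problem}
The stability conditions on a triangulated category $\D$ form a complex manifold $\Stab\D$ \cite{B}. It was long expected that this manifold, or at least each of its components, is contractible. This holds for components of finite type \cite{QW}. Recently, Chen--Huang--Qiu--Yu \cite{CHQY} obtained non-contractible components from strata of meromorphic quadratic differentials in genus one, and Nordskova \cite{N} found projective varieties with disconnected spaces of stability conditions.

We study the topological Fukaya category $\D=\D(\gms)$ of a graded marked surface. These categories include the derived categories of gentle algebras of finite global dimension. By Haiden--Katzarkov--Kontsevich \cite{HKK} and Takeda \cite{Tak}, $\Stab\D$ is a space of quadratic differentials with exponential singularities, so it is not among the spaces treated in \cite{CHQY}. Discs and annuli were studied in \cite{HKK}. For surfaces with two marked points, Chang--Haiden--Schroll \cite{CHS} showed that the braid group need not act transitively on full exceptional sequences.

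\subsection{The global dimension function}
For a stability condition $\sigma$, let $\gldim\sigma$ be the supremum of $\phi_2-\phi_1$ over all non-zero morphisms from a semistable object of phase $\phi_1$ to one of phase $\phi_2$. Write $\Gd\D$ for the infimum of $\gldim$, and $\Stab_{<x}\D$, $\Stab_{\le x}\D$ for its sublevel sets.

Qiu \cite{Q} proposed to contract $\Stab\D$ by a flow of $\gldim$. His Conjecture~5.3 predicts that $\Stab_{<y}\D$ contracts to $\Stab_{<x}\D$ whenever $\Gd\D<x<y$. For $\D(\gms)$, his main theorem (Corollaries~5.16 and~5.18 there) asserts that $\Stab_{\le y}\D$ contracts to $\Stab_{\le x}\D$ if $1\le x<y$ and $(x,y)$ misses
\[
 \mathbb{V}(\gms)=\{1+w_i/m_i\mid w_i\ge0\},
\]
and that $\Gd\D\in\mathbb{V}(\gms)$ unless $\surf$ is a disc. Here $m_i$ and $w_i$ are the number of marked points and the winding number of the $i$-th boundary component. Using the computation in \cite{CES}, Wu--Zhang \cite[Example~5.1]{WZ} state that $\Gd\D$ equals the upper Serre dimension. None of these statements determines the homotopy type of the space to which $\Stab\D$ should contract.

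\subsection{Results}
We decide contractibility for all graded marked surfaces.

\begin{thm}
Let $\D=\D(\gms)$, where $\surf$ has genus $g$, $b$ boundary components and $\aleph$ marked points. Let $n=2g+b+\aleph-2\ge2$ be the rank of $\D$.
\begin{itemize}
\item If $\aleph\ge2g+b-1$, then $\Stab\D$ is homeomorphic to $\RR^{2n}$. Otherwise it does not have the rational homology of a point (Theorems~\ref{thm:yes} and~\ref{thm:no}).
\item If $\aleph\ge3$, then $\Stab\D$ is non-empty and connected (Theorem~\ref{thm:conn}). So it is connected and not contractible for $3\le\aleph\le2g+b-2$.
\item If $g=0$ and $x>1$, then $\Stab_{<x}\D$ is empty for $x\le\max_i(1+w_i/m_i)$ and contractible otherwise (Theorem~\ref{thm:zero}).
\item For each $g\ge1$ there is a surface with $\max\mathbb{V}(\gms)<\Gd\D<\infty$ (Proposition~\ref{pp:gap}).
\item If $g=1$, $b=2$ and $w_1\ne2$, then every non-empty $\Stab_{<x}\D$ has infinitely many components (Theorem~\ref{thm:many}), although $\Stab\D$ is contractible for $\aleph\ge3$.
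\end{itemize}
\end{thm}

The third item sharpens the main theorem of \cite{Q} in genus zero, with an independent proof. The last two show that this theorem, Conjecture~5.3 of \cite{Q} and the equality stated in \cite{WZ} fail in positive genus. Remark~\ref{rem:gap} identifies a step of \cite{Q} that breaks down. For $\aleph\le2$ the space $\Stab\D$ can be disconnected, and we do not decide in general whether its individual components are contractible.

It is observed in \cite[\S1.4]{HKK} that a quadratic differential with exponential singularities is a meromorphic connection with monodromy $\pm1$. In Section~\ref{sec:model} we turn this into a linear equation on principal parts over Teichm\"uller space, which gives the contractible range. In Section~\ref{sec:obs} we dualize the equation, by a form of the Cayley trick, and obtain a condition on strata of abelian differentials. This condition is violated by large abelian groups of Dehn twists. Comparing the rank of an abelian group with a complex dimension is also the idea behind the obstruction in \cite{CHQY}. Sections~\ref{sec:conn} and~\ref{sec:gldim} treat connectedness and sublevel sets, and Section~\ref{sec:ex} gives examples.

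\section{Preliminaries}
\subsection{Graded marked surfaces}
We follow the conventions of \cite[\S4]{Q}. A \emph{graded marked surface} $\gms$ consists of a compact connected oriented surface $\surf$ with boundary components $\partial_1,\dots,\partial_b$ ($b\ge1$), a finite set $\Y\subset\partial\surf$ with $m_i\ge1$ points on $\partial_i$, and a line field $\lambda$. We put $\aleph=\sum m_i$. The winding numbers $w_i$ of the $\partial_i$ satisfy $\sum(w_i-2)=4g-4$. \emph{All angles and winding numbers are measured in units of $\pi$.}

Homotopy classes of line fields form a torsor over $H^1(\surf;\ZZ)$ and are determined by their winding numbers $w(a)$ along closed curves $a$. The Dehn twist about a curve $c$ changes $w(a)$ by $\pm(a\cdot c)\,w(c)$, cf.\ \cite{LP}. In particular, it preserves the class of $\lambda$ if $c$ is separating or $w(c)=0$.

\subsection{Flat surfaces}
Let $X$ be a compact Riemann surface of genus $g$ with distinct points $P_1,\dots,P_b$. We consider nowhere vanishing holomorphic quadratic differentials $\xi$ on $X\setminus\{P_i\}$ that near $P_i$ have the form
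\begin{equation}\label{eq:exp}
 \xi=z^{w_i-2}e^{f_i(z)}\,dz^2,\qquad f_i\text{ meromorphic with a pole of order exactly }m_i.
\end{equation}
The completion of the flat metric $|\xi|$ adds $m_i$ cone points of infinite angle at $P_i$, one for each direction of fastest decay of $e^{f_i}$. A \emph{framing} is an isotopy class of identifications of $(\surf,\Y)$ with the real blow-up of $X$, marked by these directions, together with a homotopy class of homotopies from $\lambda$ to the horizontal line field.

\begin{theorem}[\cite{HKK,Tak}]\label{thm:HKK}
The points of $\Stab\D$ are in bijection with the isomorphism classes of framed pairs $(X,\xi)$. Equivalently, they correspond to framed flat surfaces of finite type whose cone points are $\Y$, all of infinite angle. Stable objects are given by graded saddle connections and closed geodesics, and their central charges are the periods of $\sqrt\xi$. The action of $\CC$ rescales and rotates the flat surface.
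\end{theorem}

The \emph{core} is the convex hull of the cone points. It is a compact deformation retract of the flat surface, and any maximal system of non-crossing saddle connections triangulates it \cite[\S2.3]{HKK}. Some parts of the core may be one-dimensional.

\subsection{S-graphs}\label{sec:S}
We recall the following from \cite[\S2.4, \S6]{HKK}. After a generic rotation, the heart of a stability condition has finite length and $n$ simple objects. These are the edges of a graph $G\subset\surf$ with vertex set $\Y$ that cuts $\surf$ into discs, each containing exactly one boundary segment.

The half-edges at a vertex are linearly ordered, and each consecutive pair has a \emph{degree} in $\ZZ_{\ge1}$. Apart from the identities, a basis for the graded morphisms between the simples is given by the pairs $h<h'$ of half-edges at a common vertex, where degrees add up. A loop whose two ends form a pair of degree $k$ has winding number $\pm(k-1)$. We call $G$ with its graded edges an \emph{S-graph}. Every S-graph defines a heart, and the stability conditions with that heart are parametrized by the central charges of the simples.

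Let $E$ be an edge that is not a loop. The forward simple tilt at $E$ replaces $E$ by $E[1]$. At each end of $E$, let $h$ be the half-edge immediately before $E$, if there is one. If the degree from $h$ to $E$ is larger than $1$, it drops by one. If it equals $1$, then $h$ slides along $E$ and is placed immediately after $E$ at the other end. The backward tilt is the inverse operation. Hearts related by a simple tilt belong to the same component of $\Stab\D$.

\section{Stability conditions as principal parts}\label{sec:model}
\subsection{The equation}
Assume $2g-2+b>0$, and let $\cT$ be the Teichm\"uller space of the marked surfaces $(X,P_1,\dots,P_b)$. Put
\[
 r=\aleph-b=\textstyle\sum_i(m_i-1).
\]
We use the following holomorphic bundles over $\cT$, and keep their names for pullbacks.
\begin{itemize}
\item $E$ has fibre $H^1(X,\cO)$. Its dual $E^*$ has fibre $H^0(X,K)$.
\item $V$ consists of the tuples $v=(v_i)$ of principal parts at the $P_i$, with poles of order at most $m_i$. The subbundle $V'$ of rank $r$ is given by poles of order at most $m_i-1$.
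\item $\cB$ is the principal $(\CC^*)^b$-bundle of non-zero leading coefficients $a_i\in(T_{P_i}X)^{\otimes m_i}$.
\item $\cA\subset V$ is the open set where all leading coefficients are non-zero. The map $\cA\to\cB$ is an affine bundle modelled on $V'$.
\end{itemize}
Let $\delta\colon V\to E$ be the connecting map. It sends $v$ to the Dolbeault class of $\bar\partial(\chi v)$, for a cut-off function $\chi$ near the $P_i$. Serre duality can be normalized so that $\langle\alpha,\delta(v)\rangle=\sum\operatorname{Res}_{P_i}(v_i\alpha)$.

The line bundle $L=K^{2}\big(\sum(2-w_i)P_i\big)$ has degree zero. It has a smooth nowhere vanishing section $\nu$ whose horizontal line field is homotopic to $\lambda$, and $\nu$ is unique up to the exponential of a smooth function on $X$. Write $\bar\partial\nu=-\omega\,\nu$. The class $s=[\omega]\in H^1(X,\cO)$ does not depend on $\nu$. Up to a constant factor, it is a continuous lift of $[L]\in\operatorname{Pic}^0X$, so it is a holomorphic section of $E$.

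A differential \eqref{eq:exp}, together with a class of homotopies from $\lambda$ to its line field, is the same as an expression $\xi=e^h\nu$ in which $\bar\partial h=\omega$ away from the $P_i$ and $h-v_i$ is smooth near $P_i$. Here $v_i$ is the principal part of $f_i$. Given $v$, such an $h$ exists if and only if $\delta(v)=s$, and then it is unique up to an additive constant. So we define
\[
 \mu=\delta-s\colon\cA\to E,\qquad \cZ=\mu^{-1}(0),\qquad \rho\colon\cZ\to\cB .
\]

\begin{lemma}\label{lem:trans}
\begin{enumerate}
\item The map $\mu$ is transverse to the zero section. Hence $\cZ$ is a complex manifold of dimension $\dim\cB+r-g=n-1$, if it is not empty.
\item For any $k_1,\dots,k_b\ge0$, the equations $\operatorname{ord}_{P_i}\alpha\ge k_i$ cut out a submanifold of $E^*\setminus0$ transversally.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take a point of $\cZ$, with differential $\xi$, and a Laurent polynomial $\eta$ in a coordinate $z$ at $P_1$. Cut out a disc around $P_1$ and glue it back along an annulus by the time-$\epsilon$ flow $\psi_\epsilon$ of $\eta\,\partial_z$. Keep the principal parts fixed. The differential $\xi$ still solves the problem on each of the two pieces, so the new value of $\mu$ is the \v{C}ech class of $\pm\log(\psi_\epsilon^*\xi/\xi)$. Its derivative at $\epsilon=0$ is, up to sign, the class of
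\[
 \eta\cdot\big(f_1'+(w_1-2)/z\big)+2\eta' .
\]
Since $f_1'$ has a pole of order $m_1+1\ge2$, the leading term of this function for $\eta=z^j$ is a non-zero multiple of $z^{j-m_1-1}$. So the function can be given any principal part. Principal parts at $P_1$ span $H^1(X,\cO)$, which proves (1).

(2) Write $\alpha=dF$ on a disc around $P_i$, and let $\varphi$ be any holomorphic function on the disc. On a thin annulus without zeros of $\alpha$, the equation $F\circ\psi_\epsilon=F+\epsilon\varphi$ defines a map $\psi_\epsilon$ close to the identity. After regluing by $\psi_\epsilon$, the forms $\alpha$ outside and $\alpha+\epsilon\,d\varphi$ inside match. So the jet of $\alpha$ at $P_i$ can be moved in any direction while the other jets stay fixed.
\end{proof}

\subsection{The model}
Let $\widetilde\cB$ be the universal cover of $\cB$. It is a Euclidean space, with deck group $\ZZ^b$. Put $\widetilde\cZ=\cZ\times_\cB\widetilde\cB$.

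\begin{proposition}\label{pp:model}
$\Stab\D$ is homeomorphic to a principal $\CC$-bundle over $\widetilde\cZ$.
\end{proposition}
\begin{proof}
A point of $\cB$ determines $m_i$ directions at each $P_i$. Consider the isotopy classes of identifications of $(\surf,\Y)$ with the marked real blow-up that induce the given point of $\cT$. They form a torsor over $\ZZ^b$, whose $i$-th generator rotates $\partial_i$ by one marked point. Moving $a_i$ once around the origin acts by this generator or its inverse. So such an identification is the same as a lift to $\widetilde\cB$. By Theorem~\ref{thm:HKK}, the $\CC$-bundle of solutions $h$ over $\widetilde\cZ$ maps bijectively to $\Stab\D$. Both are manifolds of real dimension $2n$. By invariance of domain, it suffices to prove that the bijection is continuous.

Let $(X_u,\xi_u)$ be a continuous family. Using $v_i^{-1/m_i}$ as the coordinate at $P_i$, we have
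\[
 \xi_u=j_u(z)\,z^{w_i-2}e^{z^{-m_i}}dz^2,
\]
where $j_u$ is holomorphic, non-vanishing and continuous in $u$. Identify $X_u$ with $X_0$ by a continuous family of diffeomorphisms that preserve these coordinates. In flat charts, their derivatives tend to $\pm1$ as $u\to0$, uniformly on the whole surface. Hence each saddle connection of $\xi_0$ persists for small $u$, with nearby length and phase.

After a rotation, the heart of $\xi_0$ is generated by $n$ saddle connections with phases in $(0,1)$. They keep phases in $(0,1)$ for small $u$, so the heart does not change. Their central charges vary continuously, and they are local coordinates on $\Stab\D$.
\end{proof}

\begin{theorem}\label{thm:yes}
If $\aleph\ge2g+b-1$, then $\Stab\D$ is homeomorphic to $\RR^{2n}$.
\end{theorem}
\begin{proof}
Suppose first that $2g-2+b>0$. The divisor $\sum(m_i-1)P_i$ has degree $r\ge2g-1$, so it is non-special on every $X$. Thus $\delta\colon V'\to E$ is surjective and $\rho$ is an affine bundle. Then $\widetilde\cZ$ is an affine bundle over $\widetilde\cB$, and Proposition~\ref{pp:model} applies.

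For the disc and the annulus we have $X=\PP^1$, and the framing singles out a coordinate in which $\xi$ is, respectively,
\[
 \exp\Big(z^{m_1}+\sum_{0\le j\le m_1-2}c_jz^j\Big)dz^2,\qquad
 z^{w_1-2}\exp\Big(e^uz^{-m_1}+\sum_{-m_1<j<m_2}c_jz^j+z^{m_2}\Big)dz^2 ,
\]
cf.\ \cite[\S6]{HKK}. The rest of the framing is recorded by the choices of the logarithms $c_0$ and $u$. This gives a bijection $\CC^n\to\Stab\D$, which is a homeomorphism by the argument above.
\end{proof}

\section{The obstruction to contractibility}\label{sec:obs}
In this section $r\le2g-2$, so $g\ge1$. We call a map a \emph{homology equivalence} if it induces an isomorphism on rational homology. If a homology equivalence is equivariant for free and properly discontinuous actions of a group, then the induced map of quotients is again one, by the Cartan--Leray spectral sequence.

\subsection{The dual equation}
Over $\cB$, let $\cW\subset E^*\setminus0$ be the annihilator of $\delta(V')$. It consists of the pairs $(y,\alpha)$ with $y\in\cB$, $\alpha\neq0$ and $\operatorname{ord}_{P_i}\alpha\ge m_i-1$ for all $i$. By Lemma~\ref{lem:trans}, it is a submanifold of codimension $r$.

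On $\cW$, the number $\langle\alpha,\mu(v)\rangle$ does not depend on $v\in\cA_y$. Let $\cW_1\subset\cW$ be the locus where it equals $1$. Since this function is linear in $\alpha$, the locus $\cW_1$ is a smooth hypersurface or is empty.

\begin{lemma}\label{lem:dual}
If $\rho\colon\cZ\to\cB$ is a homology equivalence, then so is the inclusion $\cW_1\to\cW$.
\end{lemma}
\begin{proof}
Regard $E$ as a bundle over $\cB$, and consider the map of pairs
\[
 \mu\colon(\cA,\cA\setminus\cZ)\to(E,E\setminus0).
\]
The map $\cA\to E$ is a homotopy equivalence. By transversality and the Thom isomorphism, the map on relative homology is $\rho_*$, shifted by $2g$. So $\cA\setminus\cZ\to E\setminus0$ is a homology equivalence.

The quadric bundle $\{(e,\alpha)\mid\langle\alpha,e\rangle=1\}$ is an affine bundle over each of $E\setminus0$ and $E^*\setminus0$. Its pullback to $\cA\setminus\cZ$ is
\[
 N=\{(v,\alpha)\in\cA\times_\cB E^*\mid\langle\alpha,\mu(v)\rangle=1\}.
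\]
Hence the projection $q\colon N\to E^*\setminus0$ is a homology equivalence.

Over the complement of $\cW$, the fibres of $q$ are affine hyperplanes in the fibres of $\cA$, so there $q$ is an affine bundle. Moreover $q^{-1}(\cW)$ is the pullback of $\cA$ to $\cW_1$. Finally, $q$ is transverse to $\cW$. Indeed, any tangent vector to $E^*$ lifts to $\cA\times_\cB E^*$, and the lift can be made tangent to $N$ by adding a multiple of the vector field that scales $\alpha$. This vector field is tangent to $\cW$.

By the five lemma, $q$ induces an isomorphism from $H_*(N,N\setminus q^{-1}\cW)$ to the homology of $E^*\setminus0$ relative to the complement of $\cW$. The Thom isomorphism identifies this map with $H_{*-2r}(\cW_1)\to H_{*-2r}(\cW)$.
\end{proof}

\subsection{Tori of Dehn twists}
A \emph{multicurve} is a collection $c_1,\dots,c_d$ of disjoint, pairwise non-isotopic simple closed curves, none of which is trivial or peripheral. Their Dehn twists generate a group $\Lambda\cong\ZZ^d$, which acts freely and properly discontinuously on $\cT$. We also let $\Lambda$ act on $\RR^d$ by integer translations.

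Complete the multicurve to a pants decomposition. Kra's horocyclic coordinates \cite{Kr} are holomorphic on all of $\cT$, and the twist about a pants curve translates the corresponding coordinate and fixes the others. After rescaling, we obtain holomorphic functions $\tau_1,\dots,\tau_d$ on $\cT$ such that the twist about $c_k$ sends $\tau_j$ to $\tau_j+\delta_{jk}$.

\begin{lemma}\label{lem:period}
Let $M$ be a $d$-dimensional complex manifold with a holomorphic $\Lambda$-action. Suppose that there are equivariant maps $\RR^d\to M\to\cT$, the first continuous and the second holomorphic. Let $M'\to M$ be an equivariant holomorphic principal $(\CC^*)^l$-bundle. Then an equivariant holomorphic map $M''\to M'$ from a complex manifold of smaller dimension is never a homology equivalence.
\end{lemma}
\begin{proof}
Let $u_1,\dots,u_l$ be the fibre coordinates in a local trivialization of $M'$, and put
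\[
 \Omega=d\tau_1\wedge\dots\wedge d\tau_d\wedge\frac{du_1}{u_1}\wedge\dots\wedge\frac{du_l}{u_l}.
\]
Since $d=\dim M$, this does not depend on the trivialization. So $\Omega$ is a holomorphic form of top degree on $M'/\Lambda$, and in particular it is closed.

The form $d\tau_1\wedge\dots\wedge d\tau_d$ has period $\pm1$ on the torus $\RR^d/\Lambda\to M/\Lambda$. Hence $\Omega$ has period $\pm(2\pi\sqrt{-1})^l$ on an $(S^1)^l$-bundle over this torus, and its cohomology class is not zero. Its pullback to $M''/\Lambda$ vanishes for dimension reasons. So $M''/\Lambda\to M'/\Lambda$ is not a homology equivalence, and neither is $M''\to M'$.
\end{proof}

For $\mathbf{k}=(k_1,\dots,k_b)$ with $k_i\ge0$, let $\cP(\mathbf{k})\subset\PP(E^*)$ be the space over $\cT$ of non-zero abelian differentials, up to scale, with $\operatorname{ord}_{P_i}\alpha\ge k_i$. By Lemma~\ref{lem:trans} it is a complex manifold of dimension
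\[
 d=4g-4+b-|\mathbf{k}|,\qquad\text{where }|\mathbf{k}|=\textstyle\sum k_i .
\]
The next construction uses the surgeries of \cite{KZ}, in the language of plumbing \cite{BCGGM}.

\begin{lemma}\label{lem:torus}
Suppose that $g-1\le|\mathbf{k}|\le2g-2$. Then there are a multicurve with $d$ components, whose twists preserve the class of $\lambda$, and a $\Lambda$-equivariant continuous map $\RR^d\to\cP(\mathbf{k})$.
\end{lemma}
\begin{proof}
Put $e=2g-2-|\mathbf{k}|$, so that $0\le e\le g-1$ and $d=2g-2+b+e$. We build a nodal curve with rational components, each carrying a meromorphic differential. Start with the \emph{root} $(\PP^1,dz/z)$, in which $0$ is glued to $\infty$. Regard $z=1$ as a distinguished zero of order $0$.

Given a distinguished zero of order $k$, we may attach to it the point $\infty$ of a new $\PP^1$ with one of the following differentials. Each has a pole of order $k+2$ without residue at $\infty$.
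\begin{itemize}
\item[(H)] $z^{k+2}dz/\big((z-1)(z-\zeta)\big)$, with $\zeta=e^{2\pi\sqrt{-1}/(k+2)}$. The residues at $1$ and $\zeta$ are opposite, and we glue these two points. The new distinguished zero is $z=0$, of order $k+2$.
\item[(B)] $d\big(z^{k+2}/(z-1)\big)$. This has a double pole without residue at $z=1$, which we glue to the point $1$ of a new copy of the root. The new distinguished zero is $z=0$, of order $k+1$. The remaining simple zero is not marked.
\item[(S)] $z^{k'}(z-1)^{k''}dz$, with $k'+k''=k$ and $k',k''\ge0$. Both $0$ and $1$ become distinguished.
\end{itemize}
Step (H) adds one to the genus and two nodes. Step (B) adds one to the genus and three nodes. Step (S) adds one node.

Apply (H) $g-1-e$ times and (B) $e$ times. This gives genus $g$ and a distinguished zero of order $|\mathbf{k}|$. Then apply (S) $b-1$ times, to get distinguished zeros $P_i$ of orders $k_i$. The result is a stable pointed curve, and its number of nodes is
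\[
 1+2(g-1-e)+3e+(b-1)=d .
\]
Its dual graph is a tree with $g$ loops attached.

At a separating node, choose coordinates in which the two differentials are $x^{k}dx$ and $y^{-k-2}dy$. At a non-separating node, choose coordinates in which they are $c\,dx/x$ and $-c\,dy/y$. Plumb the $j$-th node by $xy=t_j$, with $|t_j|$ small and fixed. At non-separating nodes the differentials match. At a separating node they match up to the factor $-t_j^{k+1}$. The separating nodes form a tree, so we can rescale the differentials on the components to remove all these factors.

We obtain a family of smooth curves with holomorphic differentials that vanish to order $k_i$ at $P_i$. It is parametrized by the arguments of the $t_j$, and a full turn of $t_j$ acts on markings by the Dehn twist about the $j$-th vanishing cycle $c_j$. Any choice of marking therefore gives an equivariant map $\RR^d\to\cP(\mathbf{k})$.

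It remains to choose the marking. Exactly $g$ of the $c_j$ are non-separating, and their union has connected complement. Choose $g$ disjoint one-holed tori in $\surf$. By the twist formula and the Euclidean algorithm, each of them contains a non-separating curve of winding number zero. By the classification of surfaces, some marking identifies these $g$ curves with the non-separating $c_j$. Then all twists preserve the class of $\lambda$.
\end{proof}

\subsection{Main result}
\begin{theorem}\label{thm:no}
If $\aleph\le2g+b-2$, then $\Stab\D$ does not have the rational homology of a point.
\end{theorem}
\begin{proof}
Suppose that it does. By Proposition~\ref{pp:model}, the map $\widetilde\cZ\to\widetilde\cB$ is a homology equivalence. Dividing by $\ZZ^b$, we see that $\rho$ is one too. Note that a group of twists preserving the class of $\lambda$ preserves the section $s$, so it acts on $\cZ$, $\cW$ and $\cW_1$.

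Assume $r\le g-1$. Apply Lemma~\ref{lem:torus} to any $\mathbf{k}$ with $|\mathbf{k}|=g-1$. Then $d=3g-3+b=\dim\cT$, and we get an equivariant map $\RR^d\to\cT$. Since $\dim\cZ=\dim\cB+r-g<\dim\cB$, this contradicts Lemma~\ref{lem:period} for $(M,M',M'')=(\cT,\cB,\cZ)$.

Assume $g\le r\le2g-2$. Apply Lemma~\ref{lem:torus} with $k_i=m_i-1$. The space $\cW$ is a principal $(\CC^*)^{b+1}$-bundle over $\cP(\mathbf{k})$, and $\cW_1\to\cW$ is a homology equivalence by Lemma~\ref{lem:dual}. This contradicts Lemma~\ref{lem:period} for $(M,M',M'')=(\cP(\mathbf{k}),\cW,\cW_1)$.
\end{proof}

\section{Connectedness}\label{sec:conn}
Call an S-graph \emph{exceptional} if it has no loops and its edges can be numbered $E_1,\dots,E_n$ so that $E_i$ precedes $E_j$ at a common vertex only if $i<j$. Its edges then form a full exceptional sequence. In this section all tilts are at edges that are not loops.

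\begin{lemma}\label{lem:exc}
If $\aleph\ge2$, then every S-graph can be made exceptional by finitely many simple tilts.
\end{lemma}
\begin{proof}
We use induction on the number of edges, starting from a single edge. An S-graph is connected, so it has an edge $E$ that is not a loop. After finitely many forward tilts at $E$, we reach an S-graph $G$ in which $E$ comes first at both of its ends. The components of $G\setminus E$ are S-graphs for the pieces of $\surf$ cut along $E$. In particular, $G\setminus E$ is connected if the arc $E$ is non-separating.

Suppose that each component of $G\setminus E$ is a point or has at least two vertices. By induction, finitely many tilts make these components exceptional. Further forward tilts at $E$ only shift $E$. After enough of them, $E$ takes no part in any given finite sequence of tilts at other edges. So we can make $G\setminus E$ exceptional while $E$ stays first at both ends, and we are done.

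Otherwise, some component $C$ of $G\setminus E$ has a single vertex $p$ and at least one loop. Let $h$ be its first half-edge and $\ell$ the loop containing $h$. The ribbon graph $C$ has one vertex and one face, so another of its loops is interleaved with $\ell$. Pushing that loop off $p$ gives a closed curve that crosses $\ell$ once and misses $E$.

Now tilt backwards at $E$ until $h$ slides along $E$. At that moment the other end of $\ell$ is still at $p$, so $\ell$ has become an edge $E'$ that is not a loop. It has odd intersection number with the closed curve, so it is non-separating. Starting again with $E'$ in place of $E$, we are in the first case.
\end{proof}

Chang--Schroll \cite{CS} proved the following in genus zero. It is a combination of known results.

\begin{proposition}\label{pp:braid}
If $\aleph\ge3$, then $\D$ has full exceptional sequences, and the braid group acts transitively on them up to shifts.
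\end{proposition}
\begin{proof}
By \cite{CHS}, such sequences exist for $\aleph\ge2$. They correspond, equivariantly for the braid group, to simple branched coverings of a disc by $\surf$ of degree $\aleph$, with a system of paths to the branch points. Two of them have the same tuple of monodromy transpositions if and only if they differ by the mapping class group $\Mod(\surf)$ of diffeomorphisms fixing the boundary.

These tuples generate the symmetric group of $\Y$, and their product is the permutation given by the boundary. The braid group acts transitively on the tuples of a given length with these two properties \cite{Kl}. Finally, for a connected simple covering of the disc of degree at least $3$, every element of $\Mod(\surf)$ is the lift of a braid, by Montesinos--Morton \cite{MM}.
\end{proof}

\begin{theorem}\label{thm:conn}
If $\aleph\ge3$, then $\Stab\D$ is non-empty and connected.
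\end{theorem}
\begin{proof}
Every full exceptional sequence $E_1,\dots,E_n$ can be shifted so that $\Hom^{\le0}(E_i,E_j)=0$ for $i<j$, and it is then an exceptional S-graph. All such shifts are related by tilts. Indeed, forward tilts at $E_1$ only shift $E_1$. After enough of them, any given number of forward tilts at $E_2$ only shift $E_2$, and so on. Thus each full exceptional sequence determines a component of $\Stab\D$.

Shift $E_1,\dots,E_{i-1}$ far enough, and tilt repeatedly at $E_{i+1}$. This replaces $E_i$ by its mutation through $E_{i+1}$, and changes the other objects only by shifts. So the component depends only on the braid orbit. By Lemma~\ref{lem:exc} every component arises in this way, and by Proposition~\ref{pp:braid} there is just one orbit.
\end{proof}

\section{Sublevel sets of the global dimension function}\label{sec:gldim}
\subsection{Angles of the core}
The directions at a cone point $p\in\Y$ form a line. Let $I_p$ be the smallest closed interval containing the directions of all saddle connections at $p$, and let $\theta_p$ be its length. Two saddle connections with a common endpoint give a morphism whose phase difference is the angle between them. All other morphisms between stable objects contribute at most $1$. Hence, as in \cite[Prop.~5.9]{Q},
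\begin{equation}\label{eq:angle}
 \max_p\theta_p\le\gldim\sigma\le\max\big(1,\max_p\theta_p\big).
\end{equation}

A boundary segment with endpoints $p,p'\in\Y$ is homotopic to a unique geodesic, which is a chain of saddle connections. We call it a \emph{boundary geodesic}. It bounds a simply connected \emph{outer region}, and these regions make up the complement of the core \cite[\S2.3]{HKK}. The angles of the outer region at the intermediate vertices are $1+\varepsilon_j$ with $\varepsilon_j\ge0$.

The phases along the chain are thus monotone. Its first and last directions are endpoints of $I_p$ and $I_{p'}$. They are the extreme Harder--Narasimhan phases of the object given by the boundary segment, so they depend continuously on $\sigma$. Adding up the turning along $\partial_i$ gives
\begin{equation}\label{eq:GB}
 \sum_{p\in\partial_i}\theta_p=m_i+w_i+\sum_j\varepsilon_j ,
\end{equation}
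where the last sum runs over the intermediate vertices of the boundary geodesics of $\partial_i$.

\subsection{Genus zero}
\begin{theorem}\label{thm:zero}
Let $g=0$ and $x>1$. If $x\le\max_i(1+w_i/m_i)$, then $\Stab_{<x}\D$ is empty. Otherwise
\[
 \Stab_{<x}\D\times(0,1)^\aleph\cong\RR^{2n+\aleph}.
\]
In particular, all inclusions between these non-empty sets, and into $\Stab\D$, are homotopy equivalences.
\end{theorem}
\begin{proof}
The first claim follows from \eqref{eq:angle} and \eqref{eq:GB}. Assume $x>1+w_i/m_i$ for all $i$. Let $\mathcal{S}$ be the space of pairs $(\sigma,(J_p))$, where $J_p$ is a closed interval of directions at $p$ that has length $x$ and contains $I_p$ in its interior. By \eqref{eq:angle} and the continuity of $I_p$, we have $\mathcal{S}\cong\Stab_{<x}\D\times(0,1)^\aleph$. We identify $\mathcal{S}$ with a space of polygons.

\emph{Step 1: polygons.} A \emph{polygon} is a flat metric on $\surf$ with geodesic boundary, up to isotopy, which has a corner of angle $x$ at each $p\in\Y$ and one further corner $q$, of angle $\gamma_q<1$, in each boundary segment. As in the Schwarz--Christoffel formula, the metric near $q$ is $|z|^{\gamma_q-1}|dz|$ times a positive function, and $q$ is at infinite distance if $\gamma_q\le0$. We require
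\begin{equation}\label{eq:simplex}
 \sum_{q\in\partial_i}(1-\gamma_q)=m_i(x-1)-w_i\qquad(1\le i\le b).
\end{equation}
This says that the total turning along $\partial_i$ is $w_i$. Since $g=0$, the holonomy then lies in $\{\pm1\}$, and every parallel line field is homotopic to $\lambda$. We include in the data such a line field and a class of homotopies, which is a parameter in $\RR$.

The equations \eqref{eq:simplex} define a non-empty product of open simplices, of dimension $\aleph-b$, and they imply the Gauss--Bonnet relation. So for each solution, and each conformal structure on $\surf$ with $2\aleph$ boundary points, there is a unique such metric up to scale. It is given by a linear combination of Green's functions on the double, cf.\ \cite{Tr}, and it depends continuously on the data. The Teichm\"uller space of these conformal structures is a Euclidean space of dimension $3b-6+2\aleph$. Hence polygons form a Euclidean space of dimension
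\[
 (3b-6+2\aleph)+(\aleph-b)+2=2n+\aleph .
\]

\emph{Step 2: from $\mathcal{S}$ to polygons.} Draw the rays in the directions of the endpoints of all $J_p$. Each outer region contains two of them, which make angles $a,a'>0$ with its boundary geodesic. Put $\gamma=1-a-a'-\sum\varepsilon_j$.

If $\gamma>0$, the geodesic and the rays develop injectively into the plane, and the rays meet at an angle $\gamma$. If $\gamma\le0$, the rays do not meet, by Gauss--Bonnet, and they bound an end of opening $-\gamma$. Cutting along the rays therefore leaves a polygon containing the core. Equation \eqref{eq:simplex} follows from \eqref{eq:GB}.

\emph{Step 3: from polygons to $\mathcal{S}$.} Attach to each side $pq$ a flat sector with apex $p$ and infinite angle, along an initial part of its boundary ray. If $\gamma_q\le0$, the whole ray is used. If $\gamma_q>0$, glue the two sectors that arrive at $q$ to each other along the planar wedge opposite to the corner $q$.

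The result is a flat surface whose cone points are $\Y$, all of infinite angle. Let $J_p$ be the corner of the polygon at $p$. A straight line that leaves the polygon never returns. So all saddle connections lie in the polygon, and their directions are interior to the $J_p$. This construction is inverse to Step~2.

A saddle connection meets the boundary of the polygon only at its endpoints, in interior directions, so it persists when the polygon is deformed. As in Proposition~\ref{pp:model}, the map in Step~3 is therefore continuous. By invariance of domain it is a homeomorphism. The last claim now follows from Theorem~\ref{thm:yes}.
\end{proof}

\subsection{Positive genus}
For $g,k\ge1$, consider the S-graph with one vertex and $2g$ loops, whose half-edges are ordered as
\[
 a_1\,b_1\,a_1\,b_1\ \cdots\ a_g\,b_g\,a_g\,b_g .
\]
Take the degrees $1,k,1$ inside each block, and degree $1$ between blocks. This defines a graded marked surface of genus $g$ with $b=\aleph=1$, whose category we denote by $\D_{g,k}$. We have $\Stab\D_{g,k}\neq\emptyset$ and $w_1=4g-2$, so $\mathbb{V}(\gms)=\{4g-1\}$. All the loops have winding number $\pm k$.

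\begin{proposition}\label{pp:gap}
We have $\Gd\D_{g,2}\ge4g$ for all $g\ge1$, and $\Gd\D_{1,k}\ge k+1$ for all $k\ge1$.
\end{proposition}
\begin{proof}
For $k=2$, all winding numbers are even, so $\sqrt\xi$ is single-valued. The boundary geodesic is null-homologous. Hence the periods of its saddle connections add up to zero, and their directions cannot lie in an open half-plane. So $\sum\varepsilon_j\ge1$. By \eqref{eq:angle} and \eqref{eq:GB}, we get $\gldim\sigma\ge1+w_1+1=4g$.

For $g=1$, the twist formula shows that every non-separating simple closed curve has winding number divisible by $k$. Any S-graph consists of two interleaved loops, so the two ends of a loop $E$ form a pair of degree $l\ge2$. As $k$ divides $l-1$, we have $l\ge k+1$. After a rotation, every $\sigma$ has such a stable object $E$, and $\Hom(E,E[l])\neq0$.
\end{proof}

Thus $\Stab_{\le y}\D_{g,2}$ is non-empty for large $y$, and cannot contract to the empty set $\Stab_{\le4g-1}\D_{g,2}$. The upper Serre dimension of $\D_{g,k}$ is $4g-1$ by \cite{CES}. So the lower bound for $\Gd$ by the upper Serre dimension \cite{KOT} can be strict, with an arbitrarily large gap.

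\begin{remark}\label{rem:gap}
The proof of \cite[Thm.~5.15]{Q} takes the classes of the extreme saddle connections to be linearly independent, and this can fail. Take the heart defining $\D_{1,k}$, with $k\ge2$, and choose phases so that its two angles of degree $1$ are smaller than $1$. The core is then a cylinder made of two triangles. The extreme saddle connections are its two boundary loops, which have the same class up to sign. On this open set $\gldim$ is constant, with value $k+2\notin\mathbb{V}(\gms)$.
\end{remark}

We now show that no larger bounded set of critical values can repair the statement. Let $\Gamma\subset\Mod(\surf)$ be the stabilizer of the class of $\lambda$. It acts on $\Stab\D/\CC$ and preserves $\gldim$.

\begin{lemma}\label{lem:fg}
If some $\Stab_{<x}\D$ is non-empty and has finitely many components, then $\Gamma$ is finitely generated.
\end{lemma}
\begin{proof}
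Let $\Theta(\sigma)$ be the set of triangulations of $(\surf,\Y)$ that contain a maximal system of non-crossing saddle connections of $\sigma$. This set is connected under flips. Indeed, geodesic triangulations of a compact flat surface with geodesic boundary are connected under flips \cite{Tah}, and the complement of the core in $\surf$ consists of topological polygons.

Saddle connections persist under small deformations, so $\Theta(\sigma)$ meets $\Theta(\sigma')$ for $\sigma'$ near $\sigma$. Hence, for a component $U$ of $\Stab_{<x}\D$, the union $\Theta(U)$ of the $\Theta(\sigma)$ with $\sigma\in U$ spans a connected, locally finite graph. The stabilizer $\Gamma_U$ of $U$ has finite index in $\Gamma$ and acts freely on this graph. It suffices to show that $\Theta(U)$ meets only finitely many $\Gamma$-orbits.

Up to $\Mod(\surf)$, there are finitely many pairs of a triangulation and a subgraph. The simple cycles in a maximal system of saddle connections generate $H_1(\surf;\ZZ)$. By \eqref{eq:angle}, their winding numbers are at most $\aleph(x+1)$ in absolute value. So for each pair there are finitely many possibilities for the class of $\lambda$, as required.
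\end{proof}

\begin{theorem}\label{thm:many}
If $g=1$, $b=2$ and $w_1\neq2$, then every non-empty $\Stab_{<x}\D$ has infinitely many components.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:fg}, it suffices to show that the image $\overline\Gamma$ of $\Gamma$ in the pure mapping class group $\Pi$ of the twice punctured torus is not finitely generated. This image is the stabilizer of the class of $\lambda$ in $\Pi$.

The Birman sequence is $1\to F\to\Pi\to\SL_2(\ZZ)\to1$, where $F$ is the free group of rank two that pushes $P_2$. Put $F'=[F,F]=\pi_1(\RR^2\setminus\ZZ^2)$. Then $\Pi/F'=\ZZ^2\rtimes\SL_2(\ZZ)$. The loops around the lattice points form a basis of $H_1(F';\QQ)$, and $\Pi/F'$ permutes them by its affine action on $\ZZ^2$.

The line fields with boundary winding numbers $w_1,w_2$ form a torsor over $\ZZ^2$. Pushing $P_2$ along a simple loop is the product of two opposite twists, about parallel curves whose winding numbers differ by $\pm(w_2-2)$. So an element of $F$ with class $u\in\ZZ^2$ acts as the translation by $\pm(w_2-2)u$. Here $w_2-2=2-w_1\ne0$. It follows that $\overline\Gamma\cap F=F'$. Therefore $H=\overline\Gamma/F'$ embeds in $\SL_2(\ZZ)$, and $H_2(H;\QQ)=0$.

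After extending scalars to $\QQ$, the torsor is isomorphic to $\QQ^2$ with the standard affine action of $\Pi/F'$. To see this, take the unique fixed point of $-1\in\SL_2(\ZZ)$ as the origin and rescale. So $H$ fixes a point $z_0\in\QQ^2$. Choose $l\ge1$ with $lz_0\in\ZZ^2$. The greatest common divisor of the coordinates of $l(u-z_0)$ is an $H$-invariant function of $u\in\ZZ^2$, and it is unbounded. Thus $H$ has infinitely many orbits on $\ZZ^2$. The exact sequence
\[
 0=H_2(H;\QQ)\to H_1(F';\QQ)_H\to H_1(\overline\Gamma;\QQ)
\]
now shows that $H_1(\overline\Gamma;\QQ)$ is infinite-dimensional.
\end{proof}

If moreover $\aleph\ge3$, then $\Stab\D$ is contractible by Theorem~\ref{thm:yes}, and it is the increasing union of the open sets $\Stab_{<x}\D$. So there is no level above which all inclusions of sublevel sets are homotopy equivalences. This disproves \cite[Conj.~5.3]{Q}.

\section{Examples}\label{sec:ex}
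\subsection{Gentle algebras}
Let $A$ be a connected finite-dimensional gentle algebra of finite global dimension, whose quiver $Q$ has at least two vertices. Then $\D^b(\operatorname{mod}A)\cong\D(\gms)$ for a graded marked surface with $n=|Q_0|$ and $\aleph=2|Q_0|-|Q_1|$, see \cite{HKK,LP}. The inequality $\aleph\ge2g+b-1$ is equivalent to $2\aleph>n$. So Theorem~1 gives the following, independently of the relations.

\begin{corollary}
$\Stab\D^b(\operatorname{mod}A)$ is contractible if and only if $2|Q_1|<3|Q_0|$. It is connected if $|Q_1|\le2|Q_0|-3$.
\end{corollary}

\begin{example}
Take the quiver $1\rightrightarrows2\rightrightarrows3\rightrightarrows4\rightrightarrows5\to6$. Call the upper arrows and the last arrow $x$, call the lower arrows $y$, and impose $xy=yx=0$. Here $|Q_0|=6$ and $|Q_1|=9$, so the space of stability conditions is connected and not contractible.
\end{example}

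\subsection{Wedges of spheres}
\begin{example}
Let $\surf$ be a flat torus with $b\ge2$ discs removed and one marked point on each boundary component, and let $\lambda$ be a constant line field. We can take $\nu=dz^2$, so $s=0$. The equation $\mu=0$ says that the residues $a_i$ add up to zero. By Proposition~\ref{pp:model},
\[
 \Stab\D\cong\CC\times\cT\times\{u\in\CC^b\mid e^{u_1}+\dots+e^{u_b}=0\}.
\]
Up to a factor $\CC$, the last space is the universal abelian cover of the complement of $b$ generic hyperplanes in $\PP^{b-2}$. By Hattori \cite{H}, this complement is homotopy equivalent to the $(b-2)$-skeleton of the torus $(S^1)^{b-1}$. Hence $\Stab\D$ is homotopy equivalent to a wedge of countably infinitely many spheres of dimension $b-2$.

For $b=2$ there are infinitely many components. This parallels the failure of braid transitivity in \cite{CHS}, and shows that the bound in Theorem~\ref{thm:conn} is sharp. For $b\ge4$, the space $\Stab\D$ is simply connected but not contractible.
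\end{example}

\end{document}
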